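\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Parity Proof of the Separation between Bidirectional and Unidirectional Testing of Bounded Degree Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peng and Wang [ICALP 2023] proved that if $H$ is a weakly connected digraph with $k$ source components, then testing $H$-freeness of a bounded-degree digraph takes $\Omega(n^{1-1/k})$ queries when only outgoing edges can be queried. Since constantly many queries suffice when incoming edges can be queried too, this gives an essentially optimal separation between the two models. Their proof rests on the proportional moments theorem of Raskhodnikova, Ron, Shpilka and Smith.

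We give a short, self-contained proof of both results. We take disjoint copies of $H$ and switch off a random set of source components in each copy, of odd size in one distribution and of even size in the other. An odd set is never empty, and an even set is empty with constant probability. The parity is perfectly hidden until all $k$ source components of one copy have been queried, and a union bound shows that this takes $\Omega(n^{1-1/k})$ queries.
\end{abstract}

\section{Introduction}

A property tester inspects a small part of its input and decides whether the input has a given property or is far from having it. For sparse directed graphs (digraphs), Bender and Ron \cite{BR02} proposed two kinds of access. In the \emph{unidirectional} model, a query names a vertex and an index $r$, and returns the $r$-th out-neighbor of that vertex, if there is one. In the \emph{bidirectional} model, in-neighbors can be queried as well.

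A digraph is \emph{$d$-bounded} if all its indegrees and outdegrees are at most $d$. A $d$-bounded digraph on $n$ vertices is \emph{$\varepsilon$-far} from a property $P$ if more than $\varepsilon dn$ edges must be inserted or deleted to reach a $d$-bounded digraph with $P$. An \emph{$\varepsilon$-tester} accepts inputs with $P$ and rejects $\varepsilon$-far inputs, each with probability at least $2/3$. Testers may be adaptive and may have two-sided error.

Czumaj, Peng and Sohler \cite{CPS16} showed that a bidirectional tester with $O_{\varepsilon,d}(1)$ queries can always be turned into a unidirectional one with $n^{1-\Omega_{\varepsilon,d}(1)}$ queries. Peng and Wang \cite{PW23} showed that the exponent cannot be bounded away from $1$. The purpose of this paper is to give a simpler proof of their two theorems, which we state with the constants that our proof yields.

\begin{theorem}[\cite{PW23}]\label{thm:main}
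Let $d\ge2$. For every sufficiently small $\varepsilon>0$, some property of $d$-bounded digraphs can be tested with $O_{\varepsilon,d}(1)$ queries in the bidirectional model, but has no $\varepsilon$-tester with fewer than $n^{1-f(\varepsilon,d)}$ queries in the unidirectional model once $n$ is large. Here $f(\varepsilon,d)=O(1/\log\frac1{\varepsilon d})$, which tends to $0$ with $\varepsilon$.
\end{theorem}

The property is subgraph-freeness. A digraph is \emph{$H$-free} if it has no subgraph isomorphic to $H$. A \emph{source component} of $H$ is a strongly connected component that no edge enters from outside. We call $H$ \emph{weakly connected} if it is connected when directions are ignored.

\begin{theorem}[\cite{PW23}]\label{thm:subgraph}
Let $H$ be a weakly connected $d$-bounded digraph with $h$ vertices and $k\ge2$ source components, and let $\varepsilon_0=1/(2^{k+1}dh)$.\footnote{As in \cite{PW23}, $H$ has constant size, and $\varepsilon_0$ depends on that size. The degree bound on $H$, which forces $d\ge 2$, is implicit there: without it every input is $H$-free.} For every $n\ge 2^{k+5}h$, every $\varepsilon_0$-tester for $H$-freeness of $n$-vertex $d$-bounded digraphs makes at least $n^{1-1/k}/(4h)$ queries in the unidirectional model.
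\end{theorem}

The exponent matches the upper bound of Hellweg and Sohler \cite{HS12}. They had conjectured the lower bound for the \emph{$k$-star}, which consists of $k$ vertices pointing to a common center. As in \cite{PW23}, the first theorem follows quickly from the second.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H_k$ consist of a path $c_1\to\dots\to c_k$ and $k$ further vertices $s_i$ with edges $s_i\to c_i$. It is weakly connected and $2$-bounded, with $2k$ vertices and $k$ source components. Put $\varepsilon_k=1/(2^{k+2}dk)$. Given $\varepsilon\le\varepsilon_2$, take the largest $k$ with $\varepsilon\le\varepsilon_k$, so that $k=\Theta(\log\frac1{\varepsilon d})$. Our property is $H_k$-freeness. An $\varepsilon$-tester is also an $\varepsilon_k$-tester, so by Theorem~\ref{thm:subgraph} it makes at least $n^{1-1/k}/(8k)\ge n^{1-2/k}$ unidirectional queries for large $n$. Set $f(\varepsilon,d)=2/k$.

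The bidirectional tester is the standard one \cite{GR02,HS12}. Deleting the outgoing edges of all vertices that lie in copies of $H_k$ destroys every copy, so an $\varepsilon$-far input has more than $\varepsilon n$ such vertices. Sample $\lceil2/\varepsilon\rceil$ vertices, search from each to depth $2k$ in both directions, and reject if a copy appears. This never rejects an $H_k$-free input, and it accepts an $\varepsilon$-far input with probability at most $e^{-2}$.
\end{proof}

\subsection{Discussion of earlier proofs and our technique}

The proofs of Hellweg and Sohler \cite{HS12}, for the $3$-star, and of Peng and Wang \cite{PW23}, for general $H$, go through the problem of testing whether some value occurs $k$ times in a sequence. They have three steps. First, two distributions on frequencies are shown to have $k-1$ proportional moments; for general $k$ this uses binomial identities and a Vandermonde system. Second, the results of Raskhodnikova, Ron, Shpilka and Smith \cite{RRSS09} are invoked. These replace a tester by an algorithm that sees the histogram of a Poisson-sized sample, and then bound the distance between two such histograms. Third, a randomized reduction converts a sequence into a digraph, assigning a source component to each position as it is queried.

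We keep the decomposition of $H$ into source components and a center from \cite{PW23}. We also keep, in disguise, their frequencies: the number of source components that stay on in one of our copies of $H$, conditioned on being nonzero, has one of their two distributions. The change is that we record \emph{which} source components are off, rather than how many. For $k=3$, writing $1$ for ``off'', each copy independently draws its pattern from
\[
\{100,\ 010,\ 001,\ 111\}\qquad\text{or from}\qquad\{000,\ 110,\ 101,\ 011\}.
\]
Only the second set contains the intact pattern $000$, yet any two coordinates are uniform in both. We also shuffle each of the $k$ kinds of source component separately. We can then tell the tester which copy every queried vertex belongs to, and its view still has \emph{exactly} the same distribution in the two cases unless it meets all $k$ source components of one copy. Thus no moments, histograms or Poisson approximations are needed, and the proof relies on no outside result beyond Chebyshev's inequality.

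The parity device itself is classical. It underlies XOR secret sharing and the $k$-out-of-$k$ scheme of Naor and Shamir \cite{NS94}. In streaming lower bounds, parities of hidden $k$-tuples appear in the Boolean Hidden Hypermatching problem of Verbin and Yu \cite{VY11}, and gadgets of even versus odd weight were used by Bury and Schwiegelshohn \cite{BS15} and by Li and Woodruff \cite{LW16}. Our contribution is to observe that this device proves Theorem~\ref{thm:subgraph} directly.

\subsection{Further related work}

Quantum lower bounds for these problems were obtained with dual polynomials by Apers, Magniez, Sen and Szab\'o \cite{AMSS25} and by Peng and Wu \cite{PWu26}. Kayal, Magniez, Sen and Szab\'o \cite{KMSS26} proved optimal quantum bounds through a quantum version of moment matching. Like us, they draw frequencies independently and allow the frequency zero, but their analysis combines a continuous hybrid argument with the polynomial method. Our argument applies only to classical testers.

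Czumaj, Peng and Wang \cite{CPW26} proved unidirectional lower bounds with exponent arbitrarily close to $1$ for acyclicity, a property that is hard in the bidirectional model as well \cite{BR02}. Fei \cite{Fei26} studies subgraph-freeness, including tree-freeness, in a different model where the tester samples from a distribution on edges.

\section{A Lower Bound for Guessing a Hidden Parity}

Write $[m]=\{1,\dots,m\}$, and let $b\in\{0,1\}$ be a hidden bit. Draw a matrix $x\in\{0,1\}^{m\times k}$ with independent rows, each uniform among the vectors whose sum is $b$ modulo $2$. For each column $i\in[k]$, make a \emph{deck} of the $m$ cards $(j,x_{j,i})$, $j\in[m]$. Shuffle the decks independently and lay them face down. Formally, position $a$ of deck $i$ holds the card with row number $j=\pi_i(a)$, where $\pi_1,\dots,\pi_k$ are uniform permutations of $[m]$, independent of each other and of $x$.

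An algorithm turns over cards of its choice, adaptively, and then accepts or rejects. Let $p_b$ be the probability that it accepts when the hidden bit is $b$.

\begin{theorem}\label{thm:parity}
If the algorithm turns over at most $q$ cards, then $|p_1-p_0|\le q^k/m^{k-1}$.
\end{theorem}

\subsection{A basic observation}

The bound is trivial for $q>m$, so let $q\le m$. By averaging over its coins, we may assume that the algorithm is deterministic. We may also assume that it never asks for the same position twice. Let $W$ be the list of the cards in positions $1,\dots,q$ of all $k$ decks. The next lemma is the familiar fact that one may as well draw from the top of a shuffled deck.

\begin{lemma}\label{lem:top}
There is a function $F$, the same for both values of $b$, such that $p_b=\Pr[F(W)=\mathrm{accept}]$.
\end{lemma}

\begin{proof}
Given $x$ and the answers so far, the face-down cards of each deck are in uniformly random order. So whichever face-down position of a deck is turned next, the answer is uniform among the unseen cards of that deck. Hence the sequence of answers keeps its distribution if we ignore the requested positions and answer the $t$-th request to deck $i$ with the card in position $t$ of that deck. The output of this modified run is determined by $W$; call it $F(W)$.
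\end{proof}

\subsection{Proof of Theorem \ref{thm:parity}}

\begin{proof}
Let $\mathcal E$ be the event that some row number $j$ occurs among the first $q$ cards of every deck. This event depends only on the permutations. A given $j$ occurs there with probability $q/m$ in each deck, independently, so
\[
\Pr[\mathcal E]\le m\,(q/m)^k .
\]
Fix permutations for which $\mathcal E$ fails. Then $W$ shows a fixed set of entries of $x$, with at most $k-1$ from each row. Any $k-1$ entries of a row are independent uniform bits, because each assignment to them has exactly one completion of parity $b$. Since the rows are independent, $W$ has the same distribution for $b=0$ and $b=1$. Averaging over the permutations and using Lemma~\ref{lem:top} gives $|p_1-p_0|\le\Pr[\mathcal E]$.
\end{proof}

\section{A Lower Bound for Testing $H$-Freeness}

We now read the decks as a digraph in which row $j$ describes the $j$-th copy of $H$.

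\begin{proof}[Proof of Theorem \ref{thm:subgraph}]
Let $m=\lfloor n/h\rfloor$, so that $m\ge n/(2h)$ and $m\ge2^{k+5}$. Let $C_1,\dots,C_k$ be the vertex sets of the source components of $H$, and let $C_0$ contain the remaining vertices. An edge with its tail in $C_i$, $0\le i\le k$, has its head in $C_i\cup C_0$. Since $H$ is weakly connected and $k\ge2$, each of $C_1,\dots,C_k$ contains the tail of some edge.

\medskip
\noindent\textbf{Building the digraph.}
The vertex set of $G$ is $V(H)\times[m]$, together with $n-hm$ isolated vertices. Partition $V(H)\times[m]$ into the \emph{blocks}
\[
B_j=\bigl(C_0\times\{j\}\bigr)\ \cup\ \bigcup_{i=1}^k\bigl(C_i\times\{\pi_i^{-1}(j)\}\bigr),\qquad j\in[m].
\]
The first coordinate identifies each block with $V(H)$. Place a copy of $H$ on each block $B_j$ accordingly. Then, for every $i$ with $x_{j,i}=1$, delete the edges of this copy whose tails lie in its part $C_i$. Each block now carries a subgraph of $H$, so $G$ is $d$-bounded. Adjacency lists are sorted by first coordinate, in a fixed order of $V(H)$.

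\medskip
\noindent\textbf{Answering queries.}
One card suffices to list all out-neighbors of a vertex $(u,a)$. If $u\in C_0$, they are the vertices $(v,a)$ with $(u,v)\in E(H)$, and no card is needed. If $u\in C_i$ with $i\ge1$, turn over position $a$ of deck $i$ to see $(j,x_{j,i})$. If $x_{j,i}=1$, there are no out-neighbors. Otherwise each edge $(u,v)$ of $H$ gives the out-neighbor $(v,a)$ if $v\in C_i$, and $(v,j)$ if $v\in C_0$.

\medskip
\noindent\textbf{Distance to $H$-freeness.}
If $b=1$, every row contains a $1$, so every block has fewer edges than $H$. A copy of $H$ is weakly connected and would have to lie within one block. Hence $G$ is $H$-free.

If $b=0$, every all-zero row gives an intact copy of $H$. The number $Z$ of such rows is binomial, with mean $\mu=m/2^{k-1}$ and variance at most $\mu$. By Chebyshev's inequality,
\[
\Pr[Z\le\mu/2]\le 4/\mu=2^{k+1}/m\le1/16 .
\]
The intact copies are disjoint, and each must lose an edge to make $G$ $H$-free. Since $\mu/2=m/2^k\ge\varepsilon_0dn$, the digraph $G$ is $\varepsilon_0$-far from $H$-freeness with probability at least $15/16$.

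\medskip
\noindent\textbf{Completing the proof.}
Run an $\varepsilon_0$-tester with $q$ queries on $G$. It turns over at most $q$ cards, and it satisfies $p_1\ge2/3$ and $p_0\le1/3+1/16$. Theorem~\ref{thm:parity} gives $q^k/m^{k-1}\ge p_1-p_0>1/4$. As $k\ge2$, we conclude that
\[
q\ \ge\ \tfrac12\,m^{1-1/k}\ \ge\ \frac{n^{1-1/k}}{4h}.\qedhere
\]
\end{proof}

\begin{remark}
The intermediate theorem of \cite{PW23}, which we did not need, also follows from Theorem~\ref{thm:parity}. It says that testing whether no value occurs $k$ times in a length-$n$ sequence over an alphabet of size $n$ takes $\Omega(n^{1-1/k})$ queries, even if no value occurs more than $k$ times. Take $m=\lfloor n/k\rfloor$ and use one position of the sequence for each deck position. A card $(j,0)$ is read as the value $(1,j)$, and a card $(j,1)$ in deck $i$ as the value $(\max\{i,2\},j)$. The $n-km$ leftover positions get distinct new values. For $b=1$ no value occurs $k$ times. For $b=0$ at least $Z$ values do, so at least $Z$ entries must be changed.
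\end{remark}

\end{document}
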